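\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,booktabs,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\renewcommand{\O}{\mathrm O}
\newcommand{\U}{\mathrm U}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\KO}{\mathit{KO}}
\newcommand{\rKO}{\widetilde{\mathit{KO}}}
\newcommand{\MT}{\mathit{MT}}
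\newcommand{\sm}{\mathrm{sm}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{The Periods of the Smith Fiber Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iterating a Smith homomorphism produces an infinite family of fiber sequences of bordism spectra. We prove that this family is periodic whenever the fiber of the tangential structure has finitely many nonzero homotopy groups, with a bound on the period that is independent of the base space and the bundles. For every connective cover of $B\O$ our bound is optimal. It is a James number: $24$ for string bordism and $2880$ for fivebrane bordism. For these structures we also determine the period of each individual family, over an arbitrary CW complex, in terms of Adams operations. This answers a question of Debray, Devalapurkar, Krulewski, Liu, Pacheco-Tallaj, and Thorngren. Finally, we treat the connective covers of $B\U$ and show that periodicity fails for framed bordism.
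\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take a closed spin manifold with a real line bundle, and pass to the zero locus of a generic section. The result is a pin$^-$ manifold with a line bundle, so the step can be repeated. After four steps one has a spin manifold again, because the sum of four copies of any real vector bundle is spin.

Now try the same thing with a string manifold and a complex line bundle. The tangential structure never recurs, since no nonzero multiple of the tautological bundle $L\to\CP^\infty$ is string. Nevertheless, a lemma of Bauer~\cite[Lemma 2.1]{Bau03} implies that the bordism groups recur after $24$ steps. The objective of this paper is to establish this kind of recurrence in general and to compute exactly when it happens.

The general setting is due to Debray, Devalapurkar, Krulewski, Liu, Pacheco-Tallaj, and Thorngren~\cite{Smith}. Its input is a tangential structure $\xi\colon B\to B\O$ with bordism spectrum $\MT\xi$, a space $X$, a virtual bundle $V\to X$, and a vector bundle $W\to X$ of rank $r$. They identify the \emph{Smith homomorphism}, which takes the zero locus of a section of $W$, with a map of Thom spectra $\sm_W$. They then place this map in a fiber sequence going back to James~\cite[Theorem 5.1]{Smith}. Replacing $V$ by $V+kW$ gives one such sequence for each $k\in\Z$:
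\begin{equation}\label{family}
\mathcal F_k\colon\quad \MT\xi\wedge S(W)^{V+kW}\longrightarrow \MT\xi\wedge X^{V+kW}\xrightarrow{\ \sm_W\ }\MT\xi\wedge X^{V+(k+1)W}.
\end{equation}
Here $S(W)$ is the sphere bundle, and we suppress pullbacks. The \emph{period} of the family is the least $\ell>0$ for which $\mathcal F_{k+\ell}\simeq\Sigma^{\ell r}\mathcal F_k$ fiberwise over $X$ (Definition~\ref{period_defn}).

The following was known about these periods.
\begin{itemize}
\item They divide $1$, $2$, and $4$ for unoriented, oriented, and spin bordism respectively. They divide $2$ for complex and spin$^c$ bordism, and $8$ for string bordism over $B\Z/2$~\cite[\S 6.2]{Smith}. See~\cite{DKP26} for recent work on the spin case.
\item For string and $\U\ang6$-bordism they divide $24$ when $W$ is a complex line bundle, by Bauer's lemma (see~\cite[\S 6.4]{Smith}). The splitting principle of Bhattacharya-Chatham~\cite[\S 2.2]{BC22} then gives $24$ for complex bundles, hence $48$ for real ones.
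\item For the $(n-1)$-connected cover $B\O\ang n$ and a base of finite type, finiteness is asserted in~\cite[\S 6.4]{Smith}, without a bound (but see Example~\ref{framed}). That paper asks for the values, and suggests that they involve the $J$-homomorphism and Bernoulli numbers.
\end{itemize}

We now state our results. Let $\phi(d)$ be the number of integers in $[1,d]$ congruent to $0$, $1$, $2$, or $4$ modulo $8$. The \emph{complex James numbers} $b_m$, also called Atiyah-Todd numbers~\cite{AT60}, are defined by their $p$-adic valuations
\begin{equation}\label{james}
\nu_p(b_m)=\max\Bigl\{i+\nu_p(i): 1\le i\le \frac{m-1}{p-1}\Bigr\},
\end{equation}
where an empty maximum is $0$. The sequence begins $1,2,24,24,2880,2880,362880$. Set
\begin{equation}
P_n\coloneqq\operatorname{lcm}\bigl(2^{\phi(n-1)},\,b_{\lceil n/2\rceil}\bigr).
\end{equation}
Thus $P_2=2$ and $P_3=P_4=4$, and we will see that $P_n=b_{\lceil n/2\rceil}$ for $n\ge5$.

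\begin{theorem}\label{main}
Let $n\ge2$, and let $\xi\colon B\to B\O$ be a tangential structure whose fiber has no homotopy in degrees $\ge n-1$. For all $X$, $V$, and $W$ there are equivalences of Smith fiber sequences
\[
\mathcal F_{k+P_n}\simeq\Sigma^{rP_n}\mathcal F_k\qquad(k\in\Z),
\]
which agree on the terms shared by consecutive sequences.

For $\xi=\O\ang n$ the number $P_n$ is optimal. It is the period of the tautological line bundle $\sigma\to\RP^\infty$ if $n\le4$, and of $L\to\CP^\infty$ if $n\ge5$.
\end{theorem}

No multiplicative structure on $\xi$ and no finiteness condition on $X$ are needed. For $n\ge5$, optimality persists even if one only asks for isomorphisms of bordism groups commuting with the Smith homomorphisms (Proposition~\ref{groups}).

Our second result computes the period of every individual family. Write $\rKO(X)=[X,B\O]$, and let $F^n\subset\rKO(X)$ consist of the classes that vanish on the skeleton $X^{(n-1)}$. Put $g_2=3$, and for each odd prime $p$ choose an odd positive integer $g_p$ generating $(\Z/p^2)^\times$. Let $\psi_p$ be the Adams operation $\psi^{g_p}$, and define
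\begin{equation}\label{Q}
Q_n(X)\coloneqq\bigoplus_p\operatorname{coker}\Bigl(\psi_p-1\text{ on }\bigl(\rKO(X)/F^n\bigr)_{(p)}\Bigr).
\end{equation}

\begin{theorem}\label{exact}
Let $n\ge2$ and let $X$ be any connected CW complex. For $\xi=\O\ang n$, the period of the family~\eqref{family} is the order of $W-r$ in $Q_n(X)$. It is also the least $\ell>0$ such that $\ell(W-r)$ is stably fiber homotopy equivalent to a virtual bundle with an $\O\ang n$-structure.
\end{theorem}

The third result concerns the covers of $B\U$. It includes $\SU=\U\ang4$ and $\U\ang6$, the two cases raised in~\cite[\S 6.4]{Smith}.

\begin{theorem}\label{complex}
Let $m\ge1$ and $\xi=\U\ang{2m}$.
\begin{enumerate}
\item Over a connected base, the period of any $W$ is its $\O\ang{2m}$-period or twice that number.
\item The least common multiple of the periods of all complex vector bundles is $b_m$, which is the period of $L$.
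\item The least common multiple of the periods of all real vector bundles is $2b_m$, except possibly when $2^s\le\lfloor(m-1)/2\rfloor\le2^s+s/2$ for some $s\ge1$.
\end{enumerate}
\end{theorem}

The exceptional $m$ in part (3) form a set of density zero, beginning with $5$ and $6$. For them the answer is $b_m$ or $2b_m$, and we do not decide which. Nor do we determine the factor in part (1) for every $W$.

Our tools are classical. When $X$ is finite of dimension less than $n$, Theorem~\ref{exact} reduces to the computation of $J(X)$ by Adams and Quillen~\cite{Ada65b,Qui71}. When $X$ is a sphere it amounts to a theorem of Hovey~\cite[Theorem 2.2.1]{Hov97}. Our lower bound adapts Adams' proof that $J'=J''$, in the algebraic form given by Atiyah-Tall~\cite{AT69}, to the ring $\KO(X)/F^n$; see also~\cite[Chapter V]{May77}. Our upper bound builds orientations from the Adams conjecture, as Chatham~\cite{Cha19} does for higher real $K$-theory. The reduction to bundles of small rank follows~\cite{BC22}.

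In \S\ref{s:background} we translate periodicity into orientability. We prove Theorem~\ref{exact} in \S\ref{s:adams}, Theorem~\ref{main} in \S\ref{s:optimal}, and Theorem~\ref{complex} in \S\ref{s:complex}. Examples are collected in \S\ref{s:examples}.

\section{Smith fiber sequences and orientations}\label{s:background}

In this section, we define the period and show that it is the order of a bundle modulo orientable bundles. Spaces are CW complexes throughout, and $n\ge2$.

\subsection{Periodic families}
A virtual bundle $V\to X$ determines a local system of spectra $\Sph^V$ on $X$, whose colimit is the Thom spectrum $X^V$. The sequence $\mathcal F_k$ is the colimit over $X$ of the cofiber sequence of local systems
\begin{equation}\label{local}
\MT\xi\wedge\Sph^{V+kW}\wedge\bigl(S(W)_+\longrightarrow S^0\longrightarrow S^W\bigr);
\end{equation}
see the proof of~\cite[Theorem 5.1]{Smith}.

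\begin{definition}\label{period_defn}
The family~\eqref{family} is \emph{$\ell$-periodic} if there is an equivalence of local systems of spectra on $X$
\[
\MT\xi\wedge\Sph^{V+\ell W}\simeq\Sigma^{\ell r}\MT\xi\wedge\Sph^V.
\]
Its \emph{period} is the least such $\ell>0$, or $\infty$ if there is none.
\end{definition}

By~\eqref{local}, such an equivalence induces equivalences $\mathcal F_{k+\ell}\simeq\Sigma^{\ell r}\mathcal F_k$ for all $k$, agreeing on shared terms. Since $\Sph^V$ is invertible, the condition says that $\MT\xi\wedge\Sph^{\ell(W-r)}$ is constant. So the admissible $\ell$ form a subgroup of $\Z$ that does not depend on $V$, and we may speak of the period of $W$. As in~\cite[\S 6.4]{Smith}, what recurs is the bordism spectrum; the twisted tangential structure need not.

\subsection{Orientations}
Let $J\colon\rKO(X)\to[X,B\GL_1(\Sph)]$ be the $J$-homomorphism. Let $R$ be a connective $E_\infty$-ring spectrum with $\pi_0R=\Z$. A class $w\in\rKO(X)$ is \emph{$R$-orientable} if it has a Thom class, meaning a map $X^w\to R$ that restricts to $\pm1$ on each fiber. This holds if and only if $w$ is killed by the infinite loop map
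\[
\theta_R\colon B\O\longrightarrow B\GL_1(\Sph)\longrightarrow B\GL_1(R);
\]
see~\cite{May77,ABGHR14}. In particular, the orientable classes form a subgroup containing $\ker J$.

We write $R_n\coloneqq\MT\O\ang n$. Negation is an infinite loop self-equivalence of $B\O\ang n$, so $R_n$ is equivalent to the usual Thom spectrum $M\O\ang n$. The same holds for $\U\ang{2m}$. Every class that lifts to $B\O\ang n$ is $R_n$-orientable.

\begin{lemma}\label{skeleton}
The restriction to $X^{(n-1)}$ of an $R_n$-Thom class of $w$ lifts to $\Sph$. In particular, $J(w)$ vanishes on $X^{(n-1)}$.
\end{lemma}
\begin{proof}
The Thom spectrum over $X^{(n-1)}$ has cells of dimension at most $n-1$, and the cofiber $R_n/\Sph$ of the unit is $(n-1)$-connected.
\end{proof}

\begin{lemma}\label{thom}
Let $E$ be a spectrum with a map $R\wedge E\to E$ that restricts to the identity on $\Sph\wedge E$. If $w$ is $R$-orientable, then $E\wedge\Sph^w$ is constant.
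\end{lemma}
\begin{proof}
A Thom class is a map from $\Sph^w$ to the constant system $R$. The composite $\Sph^w\wedge E\to R\wedge E\to E$ is $\pm\mathrm{id}$ on each fiber.
\end{proof}

\begin{proposition}\label{order}
For $X$ connected and $w\in\rKO(X)$, the following are equivalent:
\begin{enumerate}
\item $w$ is $R$-orientable;
\item the local system $R\wedge\Sph^w$ is constant;
\item $R\wedge X^w\simeq R\wedge X_+$ as spectra.
\end{enumerate}
Hence if $\MT\xi=R$, the period of $W$ is the least $\ell>0$ such that $\ell(W-r)$ is $R$-orientable.
\end{proposition}
\begin{proof}
Lemma~\ref{thom} gives $(1)\Rightarrow(2)$, and taking colimits gives $(2)\Rightarrow(3)$. Given (3), each map in
\[
X^w\longrightarrow R\wedge X^w\simeq R\wedge X_+\longrightarrow R
\]
is an isomorphism on $\pi_0$. The inclusion of a fiber generates $\pi_0X^w$, so the composite is a Thom class.
\end{proof}

The next lemma reduces Theorem~\ref{main} to a statement about $R_n$.

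\begin{lemma}\label{truncated}
Suppose that the fiber of $\xi\colon B\to B\O$ has no homotopy in degrees $\ge n-1$. If $\ell(W-r)$ is $R_n$-orientable, then the family~\eqref{family} is $\ell$-periodic.
\end{lemma}
\begin{proof}
The space of self-equivalences of the fiber is $(n-2)$-truncated, so its classifying space is $(n-1)$-truncated. Hence $\xi$ is pulled back from a fibration $B'\to\tau_{\le n-1}B\O$.

The truncation $B\O\to\tau_{\le n-1}B\O$ is an infinite loop map with fiber $B\O\ang n$. Addition in the first coordinate therefore defines a unital action of $B\O\ang n$ on $B\simeq B\O\times_{\tau_{\le n-1}B\O}B'$, covering addition in $B\O$. On Thom spectra this gives a unital map $R_n\wedge\MT\xi\to\MT\xi$. Now apply Lemma~\ref{thom}.
\end{proof}

\section{Periods and Adams operations}\label{s:adams}

In this section, we prove the following criterion. Together with Proposition~\ref{order}, it gives Theorem~\ref{exact}.

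\begin{theorem}\label{criterion}
For a connected CW complex $X$ and $w\in\rKO(X)$, the following are equivalent:
\begin{enumerate}
\item $w$ is $R_n$-orientable;
\item $w$ vanishes in $Q_n(X)$;
\item $w\in F^n+\ker J$.
\end{enumerate}
\end{theorem}

\subsection{The skeletal filtration}
The subgroup $F^j$ is the image of $[X,B\O\ang j]$, so $(3)\Rightarrow(1)$ is immediate. These subgroups are preserved by the Adams operations, and $F^iF^j\subset F^{i+j}$. Put $A_d\coloneqq\rKO(X)/F^d$; this is a subgroup of $[X^{(d-1)},B\O]$.

If $\pi_jB\O=0$, then $F^j=F^{j+1}$. Otherwise $B\O\ang j$ has a CW model whose $j$-skeleton is $S^j$. Considering the universal class on this space gives the following principle:
\begin{equation}\label{principle}
\text{a natural operation that vanishes on $\rKO(S^j)$ carries $F^j$ into $F^{j+1}$.}
\end{equation}
Consequently $F^j/F^{j+1}$ is killed by $2$ unless $4\mid j$, and $\psi^g$ acts on $F^{4i}/F^{4i+1}$ as multiplication by $g^{2i}$. It follows that the summand of $Q_d(X)$ indexed by $p$ is killed by a power of $p$, and that it vanishes for $p>d$. In particular, the natural map $A_d\to Q_d(X)$ is defined.

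\subsection{Orientations from the Adams conjecture}
The Adams conjecture, proved by Quillen~\cite{Qui71}, states that for a finite complex $Y$ and $a\in\rKO(Y)$, the class $J(\psi^ga-a)$ is killed by a power of $g$. Pulling back from a finite skeleton of $B\O$ extends it to all finite-dimensional $Y$.

We use it to pass from $p$-local equations on one skeleton to an integral statement on all of $X$.

\begin{lemma}\label{lift}
Let $I\subset\rKO(X)$ be a subgroup containing $F^d$ for some $d$. Suppose that $w\in\rKO(X)$ lies in $I_{(p)}+(\psi_p-1)\rKO(X)_{(p)}$ for every prime $p$. Then $w\in I+\ker J$.
\end{lemma}
\begin{proof}
For $e\ge d$, let $T_e\coloneqq\ker(A_e\to Q_e(X))$. Localizing at $p$ kills all summands of $Q_e(X)$ but one, so
\begin{equation}\label{T}
(T_e)_{(p)}=(\psi_p-1)(A_e)_{(p)}.
\end{equation}
This has three consequences.

First, the image of $w$ in $A_d$ lies in $I/F^d+T_d$, because it does so after localization at each prime. Choose $t_d\in T_d$ with $w-t_d\in I/F^d$.

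Second, $T_{e+1}\to T_e$ is onto, because $A_{e+1}\to A_e$ is onto and surjectivity can be checked one prime at a time. So $t_d$ extends to a compatible sequence $t_e\in T_e$. By the homotopy extension property, some $t\in\rKO(X)$ restricts to every $t_e$. Then $w-t\in I$.

Third, $J(t_e)=0$ on $X^{(e-1)}$. Indeed, for each $p$, equation~\eqref{T} gives $st_e=(\psi_p-1)a$ with $s$ prime to $p$ and $a\in A_e$. By the Adams conjecture, $J(t_e)$ has finite order prime to $p$. This holds for all $p$, so $J(t_e)=0$.

Finally, the spectrum underlying $B\GL_1(\Sph)$ has finite homotopy groups, so it is the Brown-Comenetz dual of a spectrum $E$. Thus $[X,B\GL_1(\Sph)]=\operatorname{Hom}(E_0(X),\mathbb Q/\Z)$. Since $E_0(X)$ is the colimit of the groups $E_0(X^{(e)})$, a class that vanishes on every skeleton is zero. Hence $J(t)=0$.
\end{proof}

Taking $I=F^n$ proves $(2)\Rightarrow(3)$ in Theorem~\ref{criterion}.

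\subsection{Obstructions from cannibalistic classes}
Fix $p$ and write $g=g_p$ and $\psi=\psi_p$. We recall the cannibalistic classes of Bott~\cite{Bot62} and Adams~\cite[\S 5]{Ada65a}. Since $g$ is odd, there is for finite $Y$ a natural homomorphism
\[
\rho\colon[Y,B\SO]\longrightarrow1+\rKO(Y)[1/g],
\]
with multiplicative target, which has the following properties.
\begin{enumerate}
\item[(a)] If $E$ is oriented of rank $2k$ or $2k+1$, then $g^k\rho(E-\operatorname{rank}E)$ is associated to the virtual representation with character
\[
\prod_{i=1}^k\bigl(z_i^{(g-1)/2}+z_i^{(g-3)/2}+\dots+z_i^{-(g-1)/2}\bigr).
\]
\item[(b)] If $E$ is spin of rank $8k$, its Atiyah-Bott-Shapiro Thom class~\cite{ABS64} satisfies $\psi(u_E)=g^{4k}\rho(E-8k)\,u_E$.
\item[(c)] On $S^{4i}$ we have $\rho(a)=1+\kappa_{4i}a$, where $\kappa_{4i}=(g^{2i}-1)B_{2i}/4i$ and $B_{2i}$ is the Bernoulli number.
\end{enumerate}
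They hold for all finite-dimensional $Y$, since the universal examples are finite skeleta of $B\SO$, $B\SO\times B\SO$, and $B\Spin$.

We need to know that $\rho$ preserves the property of extending from $X^{(n-1)}$ to $X$. Choose $2k+1\ge n$. The ring $\mathit{RO}(\SO(2k+1))$ is generated by exterior powers. So by (a), on complexes of dimension less than $n$, $\rho(a)$ is a fixed polynomial over $\Z[1/g]$ in the classes $\lambda^i(a+2k+1)$. This polynomial can be evaluated on $X$, and it commutes with $\psi$.

Put $\Lambda^j\coloneqq(F^j/F^n)_{(p)}$ for $2\le j\le n$. The multiplicative group $1+\Lambda^2$ is filtered with quotients $\Lambda^j/\Lambda^{j+1}$, so it is a $\Z_{(p)}$-module. We obtain a filtered, $\psi$-equivariant homomorphism $\rho\colon\Lambda^2\to1+\Lambda^2$.

\begin{lemma}\label{rho}
The map $\rho$ induces an isomorphism
\[
\Lambda^2/(\psi-1)\Lambda^2\xrightarrow{\ \cong\ }(1+\Lambda^2)\big/\{\psi(v)/v: v\in1+\Lambda^2\}.
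\]
\end{lemma}
\begin{proof}
Regard $\rho$ as a map of two-term complexes with differentials $\psi-1$ and $v\mapsto\psi(v)/v$. The filtrations are finite, so it suffices to show that $\rho$ is a quasi-isomorphism on each graded piece. By~\eqref{principle}, $\rho$ acts on $\Lambda^j/\Lambda^{j+1}$, for $2\le j<n$, by the same scalar $\kappa_j$ as on $S^j$.

Suppose $p$ is odd. Only $j=4i$ contributes. If $p-1\nmid2i$, then $g^{2i}-1$ is a unit, and both graded complexes are acyclic. If $p-1\mid2i$, then $\nu_p(g^{2i}-1)=1+\nu_p(i)$, and $\nu_p(B_{2i})=-1$ by the von Staudt-Clausen theorem. So $\kappa_{4i}$ is a unit.

Suppose $p=2$. Then $\nu_2(3^{2i}-1)=3+\nu_2(i)$ and $\nu_2(B_{2i})=-1$, so every $\kappa_{4i}$ is a unit. For $i\ge1$, the generators on $S^{8i+1}$ and $S^{8i+2}$ are pulled back from $S^{8i}$ along $\eta$ and $\eta^2$, so $\rho$ acts on them by $\kappa_{8i}$. Lastly, (a) gives $\rho(E-2)=1+(E-2)/3$ for an oriented plane bundle $E$, so $\kappa_2$ is a unit.
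\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
It remains to prove $(1)\Rightarrow(2)$. Let $w$ be $R_n$-orientable and put $Y=X^{(n-1)}$. By Lemma~\ref{skeleton}, the Stiefel-Whitney classes of $w$ vanish in positive degrees less than $n$. If $n=2$, this says $w\in F^2$, and we are done. Otherwise $w$ is spin.

Push a Thom class of $w$ forward along $R_n\to M\Spin\to\KO$, obtaining $u\in\KO^0(X^w)$. After changing its sign if necessary, $u$ equals $v$ times the Atiyah-Bott-Shapiro class for some $v\in1+\rKO(X)$. Note that $v$ is defined on all of $X$.

Write $w|_Y=E-8k$ with $E$ spin and $k$ large. By Lemma~\ref{skeleton}, $u|_Y$ is pulled back from the Bott class along a map from the Thom space of $E$ to $S^{8k}$. So $\psi$ multiplies it by $g^{4k}$. Comparing with (b) gives
\[
\rho(w)=v/\psi(v)\quad\text{on }Y.
\]
Multiply $v$ by its determinant line bundle. This does not change $v/\psi(v)$, because $g$ is odd, and it arranges that $v\in1+F^2$. The displayed equation then holds in $1+\Lambda^2$. By Lemma~\ref{rho}, $w\in(\psi-1)\Lambda^2$. Since $p$ was arbitrary, $w$ vanishes in $Q_n(X)$.
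\end{proof}

If $\dim Y<n$, then $F^n=0$ for $Y$, and we recover the theorem of Adams and Quillen:
\begin{equation}\label{AQ}
J(w)=0\iff w\in(\psi_p-1)\rKO(Y)_{(p)}\text{ for all }p.
\end{equation}

\begin{corollary}\label{onto}
If $\rKO(X)\to\rKO(X^{(n-1)})$ is onto, the $\O\ang n$-period of $W$ is the order of $J(W-r)$ on $X^{(n-1)}$.
\end{corollary}
\begin{proof}
In this case $Q_n(X)=Q_n(X^{(n-1)})$. Apply Theorem~\ref{exact} and~\eqref{AQ}.
\end{proof}

\section{The optimal period}\label{s:optimal}

In this section, we prove Theorem~\ref{main}. Passing to $W\oplus W$ would reduce the problem to complex bundles at the cost of a factor of $2$. We avoid that loss by transporting a relation from $\CP^\infty$ to $B\O(2)$.

\subsection{Line bundles}
Let $\mathbf r$ and $\mathbf c$ denote realification and complexification, and put $t=L-1$ and $y=\mathbf r(t)$. We use the following classical computations.
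\begin{itemize}
\item The group $\rKO(\RP^d)$ is cyclic of order $2^{\phi(d)}$, generated by $\sigma-1$, and $J$ is injective on it~\cite[Theorem 7.4]{Ada62}, \cite[Example 6.3]{Ada65a}.
\item The ring $\KO(\CP^d)$ is $\Z[y]/(y^{\lfloor d/2\rfloor+1})$ if $d\not\equiv1\bmod4$, and $\Z[y]/(2y^{(d+1)/2},y^{(d+3)/2})$ if $d\equiv1\bmod4$. The order of $J(y)$ on $\CP^d$ is $b_{d+1}$. See Adams-Walker~\cite{AW65}. In the limit, $\KO(\CP^\infty)=\Z[[y]]$.
\end{itemize}
Corollary~\ref{onto} now gives the periods of the universal line bundles.

\begin{proposition}\label{lines}
The $\O\ang n$-period of $\sigma\to\RP^\infty$ is $2^{\phi(n-1)}$, and that of $L\to\CP^\infty$ is $b_{\lceil n/2\rceil}$.\qed
\end{proposition}

Since $\mathbf c(y)=L+L^{-1}-2$, the Adams operations preserve $\Z[y]$, and $\psi^g(y)=g^2y+\cdots$. For example, $\psi^3(y)=y(y+3)^2$. For $k\ge0$, define ideals of $\Z[y]$ by
\[
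I_{2k+1}\coloneqq(y^{k+1}),\qquad I_{2k+2}\coloneqq(2y^{k+1},y^{k+2}).
\]

\begin{lemma}\label{poly}
For all $m\ge1$ and all primes $p$, we have $b_my\in(I_m)_{(p)}+(\psi_p-1)\bigl(y\Z_{(p)}[y]\bigr)$.
\end{lemma}
\begin{proof}
For $m=2k+1$ this is~\eqref{AQ} on $\CP^{2k}$. Let $m=2k+2$. As $b_{m-1}\mid b_m$, the claim at odd primes follows from that for $m-1$. At $p=2$, the claim for $m-1$ gives
\[
b_my\equiv(\psi^3-1)a+\beta y^{k+1}\pmod{y^{k+2}}
\]
with $a\in y\Z_{(2)}[y]$ and $\beta\in\Z_{(2)}$. We must show that $\beta$ is even.

Put $s=2+\nu_2(k+1)$. By~\eqref{james}, $\nu_2(b_m)\ge2k+1$, and so
\[
\nu_2(b_{m+1})=\max\{\nu_2(b_m),\,2k+3+\nu_2(k+1)\}\le\nu_2(b_m)+s.
\]
By the claim for the odd number $m+1$, the class $2^sb_my$ lies in the image of $\psi^3-1$ modulo $y^{k+2}$. Hence $2^s\beta y^{k+1}\equiv(\psi^3-1)a'$ for some $a'\in y\Z_{(2)}[y]$.

The operator $\psi^3-1$ is triangular in the basis $y,y^2,\dots$, with nonzero diagonal entries $9^i-1$. So $a'\in(y^{k+1})$, and $9^{k+1}-1$ divides $2^s\beta$. Since $\nu_2(9^{k+1}-1)=s+1$, the coefficient $\beta$ is even.
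\end{proof}

\subsection{Real vector bundles}
Let $\gamma\to B\O(2)$ be the tautological bundle.

\begin{proposition}\label{O2}
The class $P_n(\gamma-2)$ is $R_n$-orientable.
\end{proposition}
\begin{proof}
Let $\delta=\det\gamma$ and $z=\gamma-1-\delta$, so that $\gamma-2=z+(\delta-1)$. We know that $2^{\phi(n-1)}(\delta-1)\in F^n$. By Theorem~\ref{criterion}, it suffices to show that $b_mz$ vanishes in $Q_n(B\O(2))$ for $m=\lceil n/2\rceil$.

As a virtual representation of $\O(2)$, $z$ has the same character as $y$ on rotations, and it has character $0$ on reflections. An odd power of a reflection is a reflection. Comparing characters therefore shows that the ring map
\[
\Z[y]\longrightarrow\KO(B\O(2)),\qquad y\longmapsto z,
\]
commutes with $\psi^g$ for every odd $g$. By Lemma~\ref{poly}, it remains to show that this map sends $I_m$ into $F^{2m}\subset F^n$.

Since $w_1(z)=0$, we have $z\in F^2$. Also $2z$ is spin, so $2z\in F^4$. The class $z^2$ is pulled back from $B\SO\wedge B\SO$. This space is $3$-connected with $\pi_4=\Z/2$, so its fourth integral cohomology group vanishes. Any map from it to $B\O$ thus lifts to $B\O\ang8$, and $z^2\in F^8$.

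Taking products gives $z^i\in F^{4i-2}$ and $2z^i\in F^{4i}$ for all $i\ge1$. So $I_{2k+1}$ maps into $F^{4k+2}$ and $I_{2k+2}$ maps into $F^{4k+4}$, as required.
\end{proof}

Segal~\cite{Seg73} and Becker~\cite{Bec74} proved that the infinite loop maps
\[
\Omega^\infty\Sigma^\infty\CP^\infty\longrightarrow B\U,\qquad\Omega^\infty\Sigma^\infty B\O(2)\longrightarrow B\O
\]
extending $L-1$ and $\gamma-2$ have homotopy sections as maps of spaces. The complex half of the following consequence is due to Bhattacharya-Chatham~\cite[\S 2.2]{BC22}, and their argument also gives the real half.

\begin{lemma}\label{splitting}
If $N(\gamma-2)$ is $R$-orientable, so is $Nw$ for every $X$ and every $w\in\rKO(X)$. If $Ny$ is $R$-orientable, so is $N\mathbf r(u)$ for every $u\in[X,B\U]$.
\end{lemma}
\begin{proof}
The composite of $N\theta_R$ with $\Omega^\infty\Sigma^\infty B\O(2)\to B\O$ is the infinite loop extension of a null-homotopic map, so it is null-homotopic. Precomposing with the section shows that $N\theta_R$ is null-homotopic. The complex case is the same.
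\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{O2} and Lemma~\ref{splitting}, $P_n(W-r)$ is always $R_n$-orientable. Lemma~\ref{truncated} gives the equivalences.

Optimality follows from Proposition~\ref{lines}. For $n\le4$ we have $P_n=2^{\phi(n-1)}$. For $n\ge5$, put $k=\lfloor(n-1)/4\rfloor\ge1$. The number $\phi(4k+3)$ is $2k+1$ for $k$ odd and $2k+2$ for $k$ even. Taking $i=2k$ in~\eqref{james} gives
\[
\phi(n-1)\le\phi(4k+3)\le2k+1+\nu_2(k)\le\nu_2(b_{\lceil n/2\rceil}).
\]
Hence $P_n=b_{\lceil n/2\rceil}$.
\end{proof}

\subsection{The bound is sharp on bordism groups}
One might hope that the bordism groups repeat sooner than the spectra do. An argument with Atiyah duality, modeled on~\cite{Ati61}, shows that they do not.

\begin{proposition}\label{groups}
Let $G^k_*\coloneqq\Omega_*^{\O\ang n}((\CP^\infty)^{ky})$. Suppose there are isomorphisms of graded abelian groups $G_*^k\cong G_*^{k+\ell}$, for all $k\in\Z$, that commute with $\sm_L$. Then $b_{\lceil n/2\rceil}$ divides $\ell$.
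\end{proposition}
\begin{proof}
Put $d=\lceil n/2\rceil-1$, so that $2d<n$. It suffices to show that the $d$-fold iterate
\[
\sm_L^d\colon G^k_{2d}\longrightarrow G_0^{k+d}\cong\Z
\]
is onto exactly when $b_{d+1}\mid k+d+1$.

In integral homology, $\sm_L$ is the cap product with $c_1(L)$. So $\sm_L^d$ is, up to sign, the Hurewicz map to $H_{2d}\cong\Z$. Every element of $G^k_{2d}$ comes from $(\CP^d)^{ky}$.

The reduced tangent bundle of $\CP^d$ is $(d+1)y$. Atiyah duality~\cite{Ati61} therefore identifies the Hurewicz map of $(\CP^d)^{ky}$ in degree $2d$ with restriction to a fiber,
\[
R_n^0\bigl((\CP^d)^{-(k+d+1)y}\bigr)\longrightarrow\Z.
\]
This is onto if and only if $(k+d+1)y$ is $R_n$-orientable on $\CP^d$. By Lemma~\ref{skeleton}, that happens if and only if $J((k+d+1)y)=0$, that is, $b_{d+1}\mid k+d+1$.
\end{proof}

\section{Periodicity for connective covers of \texorpdfstring{$B\U$}{BU}}\label{s:complex}

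In this section, we prove Theorem~\ref{complex}. Write $B=B\U\ang{2m}$ and $R=M\U\ang{2m}$. There is a ring map $R\to R_{2m}$, so the $\O\ang{2m}$-period of any bundle divides its $\U\ang{2m}$-period.

\subsection{Upper bounds}
\begin{proof}[Proof of Theorem~\ref{complex}, parts (1) and (2)]
Let $\ell$ be the $\O\ang{2m}$-period of $W$. By Theorem~\ref{criterion}, $\ell(W-r)\equiv u\bmod\ker J$ for some $u\in F^{2m}$. The class $\mathbf c(u)$ lifts to $B$, so $2u=\mathbf{rc}(u)$ is $R$-orientable. This proves (1).

For (2), let $I\subset\rKO(\CP^\infty)$ be the realification of $t^m\Z[[t]]$. Its elements lift to $B$, so they are $R$-orientable. We have $\mathbf c(y)=t^2L^{-1}$, and for $h\in\Z[[y]]$,
\[
y^{k+1}h=\mathbf r\bigl(t\,\mathbf c(y^kh)\bigr),\qquad 2y^{k+1}h=\mathbf r\bigl(\mathbf c(y^{k+1}h)\bigr).
\]
Hence $I$ contains $I_m\Z[[y]]$, and so contains $F^d$ for large $d$. Lemmas~\ref{poly} and~\ref{lift} give $b_my\in I+\ker J$. Thus $b_my$ is $R$-orientable, and Lemma~\ref{splitting} extends the bound to all complex bundles. By Proposition~\ref{lines}, the period of $L$ is also a multiple of $b_m$.
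\end{proof}

\subsection{The extra factor of two}
For part (3), we need an analogue of Theorem~\ref{criterion} in a range of dimensions.

\begin{lemma}\label{stable}
Let $m\ge3$ and $\dim Y\le\max(4m-2,11)$. If $w\in\rKO(Y)$ is $R$-orientable, then $J(w)=J(\mathbf r(u))$ for some $u\in[Y,B]$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the fiber of $B\GL_1(\Sph)\to B\GL_1(R)$. Then $J(w)$ lifts to $\Phi$, and the tautological Thom class gives a map $B\to\Phi$ over $B\GL_1(\Sph)$. It suffices to show that this map is $\max(4m-2,11)$-connected.

For a space $Z$ over $B\O$, write $T(Z)$ for its Thom spectrum. Applying $T$ to maps $(D^i,S^{i-1})\to(Z,Z')$ defines homomorphisms
\[
h\colon\pi_i(Z,Z')\longrightarrow\pi_i\bigl(T(Z)/T(Z')\bigr),
\]
compatible with the exact sequences of triples. An element of $\pi_i\Phi$ is a spherical fibration over $S^i$ together with a Thom class $\Sph\cup e^i\to R$. Collapsing $\Sph$ identifies $\pi_i\Phi$ with $\pi_i(R/\Sph)$, and identifies $\pi_iB\to\pi_i\Phi$ with $h$ for the pair $(B,\pt)$. Call $h$ \emph{$c$-connected} if it is bijective for $i<c$ and onto for $i=c$.

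Suppose that $(B,Z')$ is $(q-1)$-connected, with $q\ge2m$, and let $G$ be the homotopy fiber of $Z'\to B$. The bundle is trivial over the cone $CG$, so $h$ factors as
\[
\pi_{i-1}G\longrightarrow\pi_i(\Sigma^\infty\Sigma G)\longrightarrow\pi_i\bigl(R/T(Z')\bigr).
\]
The first map is $(2q-2)$-connected by the Freudenthal theorem. By Ganea's theorem, the fiber of $Z'\cup CG\to B$ is the join $G*\Omega B$. So that map is $(2m+q-1)$-connected, and hence so is the second map above.

Taking $Z'=\pt$ and $q=2m$ shows that $B\to\Phi$ is $(4m-2)$-connected. This suffices for $m\ge4$.

For $m=3$, take $Z'$ to be the bottom cell $S^6$ and $q=7$. Then $h$ is $12$-connected for $(B,S^6)$. The bundle on $S^6$ is trivial because $\pi_6B\O=0$. So $h$ for $(S^6,\pt)$ is stabilization, which is $11$-connected. The five lemma shows that $h$ is $11$-connected for $(B,\pt)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complex}, part (3)]
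Twice a real bundle is complex, so by part (2) the answer is $b_m$ or $2b_m$. For $m=1,2$, the bundle $\sigma$ has $\O\ang{2m}$-period $2b_m$, which settles these cases.

Let $m\ge3$ be nonexceptional and put $k=\lfloor(m-1)/2\rfloor$. Let $j$ be the least integer in $[1,k]$ at which $2j+\nu_2(j)$ is maximal. By~\eqref{james},
\begin{equation}\label{jump}
\nu_2(b_{2j-1})<\nu_2(b_{2j+1})=\nu_2(b_m).
\end{equation}
If $j=2^s$ with $s\ge1$, then $2k\le2j+s$ and $m$ is exceptional. So either $j=k=1$, or $j$ is not a power of $2$.

Put $e=j+2^{\nu_2(j)+1}$. In the first case $e=3$, and we set $d=5$. In the second case $k\ge3$ and $e\le5j/3\le2k-1$, and we set $d=4k-1$. In both cases $d$ is odd, $d>2k$, and $2d+1\le\max(4m-2,11)$. Moreover, $y^e\ne0$ in the truncated polynomial algebra $\KO(\CP^d)/2$.

Let $Y$ be the mapping torus of complex conjugation on $\CP^d$. Conjugation is covered by a real-linear automorphism of $L$, so $L$ extends to a real plane bundle on $Y$. Suppose that its period divides $b_m$. Lemma~\ref{stable} then provides $u\in[Y,B]$ whose restriction $u_0\in K(\CP^d)$ satisfies $J(b_my)=J(\mathbf r(u_0))$. The class $u_0$ is fixed by conjugation, and it vanishes on $\CP^{2k}$.

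The ring $K(\CP^d)=\Z[t]/(t^{d+1})$ is free on $1,t$ over $\Z[\mathbf cy]/((\mathbf cy)^{(d+1)/2})$. Conjugation fixes $\mathbf cy$ and sends $t$ to $\mathbf cy-t$. It follows that $u_0=\mathbf c(f)$ for some $f\in y^{k+1}\Z[y]$. By~\eqref{AQ}, there is $a\in y\Z_{(2)}[y]$ with
\begin{equation}\label{parity}
b_my-2f=(\psi^3-1)a\quad\text{in }\KO(\CP^d)_{(2)}.
\end{equation}

Restrict this equation to $\CP^{2j-2}$ and $\CP^{2j}$. On both, $f$ vanishes and $\psi^3-1$ is injective on $\rKO_{(2)}$. By~\eqref{jump}, the class $(b_m/2)y$ is in the image of $\psi^3-1$ on the first space but not on the second. So $a$ is divisible by $2$ modulo $y^j$ but not modulo $y^{j+1}$. In other words, the lowest term of $a\bmod2$ is $y^j$.

Modulo $2$ we have $\psi^3(y^i)=y^i(1+y^2)^i$. Thus every exponent occurring in $(\psi^3-1)y^i$ has the same $2$-adic valuation as $i$, and the lowest is $i+2^{\nu_2(i)+1}$. Consequently $y^e$ occurs in $(\psi^3-1)y^j$, and it does not occur in $(\psi^3-1)y^i$ for any $i>j$. The right side of~\eqref{parity} is therefore nonzero modulo $2$. The left side is zero modulo $2$, a contradiction.
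\end{proof}

\section{Examples of periodic Smith fiber sequences}\label{s:examples}

In this section, we record what the theorems say for the tangential structures considered in~\cite{Smith}.

\begin{example}[The Whitehead tower of $B\O$]
Proposition~\ref{lines} gives the periods of $\sigma$ and $L$. Corollary~\ref{onto} also applies to the tautological bundle $H\to\HP^\infty$, because $\pi_{4i+3}B\O=0$. So the period of $H$ is its $J$-order on $\HP^{\lfloor(n-1)/4\rfloor}$, a quaternionic James number computed by Sigrist-Suter~\cite{SS73}. The first values are as follows.
\begin{center}
\begin{tabular}{lcrrrr}
\toprule
structure & $n$ & $\sigma$ & $L$ & $H$ & all bundles\\
\midrule
oriented & $2$ & $2$ & $1$ & $1$ & $2$\\
spin & $3,4$ & $4$ & $2$ & $1$ & $4$\\
string & $5,\dots,8$ & $8$ & $24$ & $24$ & $24$\\
fivebrane & $9$ & $16$ & $2880$ & $1440$ & $2880$\\
$2$-oriented & $10$ & $32$ & $2880$ & $1440$ & $2880$\\
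$2$-spin & $11,12$ & $64$ & $2880$ & $1440$ & $2880$\\
ninebrane & $13,\dots,16$ & $128$ & $362880$ & $362880$ & $362880$\\
\bottomrule
\end{tabular}
\end{center}
\end{example}

\begin{example}[Bernoulli numbers]
For $4i<n$, a bundle generating $\rKO(S^{4i})$ has period equal to the order of the image of $J$ in $\pi_{4i-1}\Sph$. This is the denominator of $B_{2i}/4i$, as the suggestion in~\cite[\S 6.4]{Smith} would lead one to expect. These denominators divide $P_n$, but their least common multiple can be smaller. For fivebrane bordism it is $240$, whereas $P_9=2880$.
\end{example}

\begin{example}[$\SU$- and $\U\ang6$-bordism]
By Theorem~\ref{complex}, the optimal period for $\SU$-bordism is $2$ for complex bundles and $4$ for real bundles. For $\U\ang6$-bordism the two numbers are $24$ and $48$. So the bound $48$ that follows from~\cite{Bau03,BC22} is sharp for $\U\ang6$-bordism, and twice the optimum for string bordism.
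\end{example}

\begin{example}[Framed bordism]\label{framed}
By Proposition~\ref{order}, the framed period of $W$ is the order of $J(W-r)$. A class lies in $\ker J$ if and only if it is $R_n$-orientable for every $n$. This follows from Lemma~\ref{skeleton} and the last paragraph of the proof of Lemma~\ref{lift}. Hence the framed period is the supremum of the orders of $W-r$ in the groups $Q_n(X)$. For $\sigma$ and $L$ it is infinite.

Thus the finiteness statement in~\cite[\S 6.4]{Smith} does not extend to framings, contrary to a remark made there. The argument given there treats the generalized cohomology groups of a complex of finite type as finitely generated, which fails for $\rKO(\RP^\infty)$, the group of $2$-adic integers. Theorem~\ref{main} shows that the statement is nevertheless true for every finite $n$.
\end{example}

\begin{remark}[Non-vector-bundle twists]
In~\eqref{local}, one may replace $\MT\xi\wedge\Sph^V$ by any local system of $R_n$-modules on $X$. An example is the twist of string bordism by an arbitrary class in $H^4(X;\Z)$. The colimits are still fiber sequences, and the proof of Lemma~\ref{thom} shows that they are still $P_n$-periodic.
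\end{remark}

\begin{remark}[Invertible field theories]
The equivalences of Theorem~\ref{main} are equivalences of fiber sequences of spectra. They therefore identify the long exact sequences of bordism groups, including the connecting maps. They also identify the Anderson dual sequences of~\cite[\S 8.3]{Smith}, which model symmetry breaking for invertible field theories. So for $\xi$ as in Theorem~\ref{main}, the defect, residual, and index anomaly maps all repeat after $P_n$ steps.
\end{remark}

\end{document}
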